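\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\sn}{\smallskip\noindent}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}

\begin{document}
\begin{center}
{\bf\Large A short proof of the fibre theorem\\[1ex] for the moment problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bn
{\bf 1. Introduction and main result}

\sn
Schm\"udgen's fibre theorem [S2] says that a moment problem on a closed semi-algebraic set is solvable as soon as it is solvable on the fibres of a bounded polynomial map. The original proof decomposes a GNS representation into a direct integral. A more elementary proof is due to T.~Netzer [N1]; see also M.~Marshall [M, Chapter 4], and [N2], [CMN], [S4] for generalizations. There the direct integral is replaced by the Radon--Nikodym theorem. Both routes first bound the functional by means of Hamburger's theorem, then construct a measure on the base, and finally write the functional as an integral of functionals that live on almost every fibre.

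We show that no such decomposition is needed. If a polynomial is negative at some functional of the dual cone, then it is negative at an {\it extreme} one, and an extreme functional lives on a {\it single} fibre. The required bound follows from a one-line recursion. The resulting proof takes about a page. It quotes the Positivstellensatz and Haviland's theorem, as the earlier proofs do, and the theorems of Tychonoff and Krein--Milman.

Write $\dR[x]=\dR[x_1,\dots,x_d]$. For a sequence $f=(f_1,\dots,f_k)$ in $\dR[x]$ put
$$
K_f=\{x\in\dR^d: f_1(x)\ge 0,\dots,f_k(x)\ge 0\}.
$$
The preorder $T_f$ consists of the finite sums of products $f_1^{\varepsilon_1}\cdots f_k^{\varepsilon_k}q^2$ with $q\in\dR[x]$ and $\varepsilon_i\in\{0,1\}$. It contains all squares and is closed under sums and products. Its dual cone $T_f^\vee$ is the set of linear functionals $L:\dR[x]\to\dR$ with $L(T_f)\ge 0$. We say that $f$ has property

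\sn
$(MP)$ {\it if every $L\in T_f^\vee$ is integration against a positive Borel measure on $\dR^d$,}

\sn
$(SMP)$ {\it if every $L\in T_f^\vee$ is integration against a positive Borel measure on $K_f$.}

\sn
In [S2] the functionals are defined on $\dC[x]$. This makes no difference: since $\dR[x]=T_f-T_f$, a complex functional with $L(T_f)\ge 0$ is the complexification of an element of $T_f^\vee$.

Given $h_1,\dots,h_n\in\dR[x]$ and $\lambda\in\dR^n$, we write $h=(h_1,\dots,h_n)$ and
$$
f(\lambda)=(f_1,\dots,f_k,\,h_1-\lambda_1,\,\lambda_1-h_1,\dots,h_n-\lambda_n,\,\lambda_n-h_n).
$$
Thus $K_{f(\lambda)}$ is the fibre $K_f\cap h^{-1}(\lambda)$.

\mn
{\bf Theorem 1} (Schm\"udgen). {\it Let $h_1,\dots,h_n\in\dR[x]$ be bounded on $K_f$. If $f(\lambda)$ has property $(MP)$ for every $\lambda\in h(K_f)$, then so does $f$. The same is true with $(SMP)$ in place of $(MP)$.}

\mn
This contains Theorem 1 of [S2], where the hypothesis is imposed for all $\lambda$ in the box $\prod_j[\inf_{K_f}h_j,\sup_{K_f}h_j]\supseteq h(K_f)$. The form with $h(K_f)$ is the one given in [S4].

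Section 2 shows that a bounded polynomial splits each element of $T_f^\vee$ into two. Section 3 finds functionals which split only trivially, and ends with the proof of Theorem 1. Section 4, which is not needed for that proof, recovers the compact case and the version for quadratic modules.

The tools have a history. The compact set used in Section 3 is a {\it cap} in the sense of G.~Choquet (see [P, Section 13]). Extreme positive functionals on $\ast$-algebras are studied in [S0, Section 12.4] and [Sz], and N.~Monod [Mo] uses Choquet's extreme rays to produce eigenfunctionals of positive operators. Splitting an extreme functional to make it multiplicative is the classical argument for Archimedean semirings (see [BLP], [BSS]). What we add is the observation that these ideas can replace the disintegration in the fibre theorem, together with the recursion (1) below. We know of no earlier proof along these lines.

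For $q\in\dR[x]$ and a linear functional $L$, we denote the functional $r\mapsto L(qr)$ by $L(q\,\cdot)$.

\bn
{\bf 2. Bounded polynomials and the dual cone}

\sn
We use the Positivstellensatz of Krivine and Stengle ([Sg], [M, Theorem 2.2.1]) in the following form, in which $K_f$ may be empty.

\mn
{\bf Lemma 2.} {\it If $b\in\dR[x]$ and $b>0$ on $K_f$, then $bg\in 1+T_f$ for some $g\in T_f$.}

\mn
{\bf Proposition 3.} {\it Let $u\in\dR[x]$ satisfy $|u|<1$ on $K_f$, and let $L\in T_f^\vee$. Then $L((1+u)\,\cdot)$ and $L((1-u)\,\cdot)$ belong to $T_f^\vee$.}

\mn
{\bf Proof.} Put $b=1-u^2$, take $g$ from Lemma 2, and set $g_m=g-1+mb$ for $m\in\dN_0$. Then
\begin{equation}
g_0=u^2g+(bg-1),\qquad g_{m+1}=u^2g_m+bg+mb^2,
\end{equation}
the second identity because $g_{m+1}-u^2g_m=b(g_m+1)$. By induction, every $g_m$ lies in $T_f$. So for $t\in T_f$ we have
$$
L((g-1)t)+mL(bt)=L(g_mt)\ge 0\quad\text{for all } m,
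$$
which forces $L(bt)\ge 0$. As $2(1\pm u)=b+(1\pm u)^2$, we get $L((1\pm u)t)\ge 0$.\hfill$\Box$

\mn
Starting from Lemma 2 with $b=1-u^2$ is the idea of [S1]. That $b$ is then a limit of a sequence in $T_f$ is known from [CMN, Lemma 2.9], where it is derived from Hamburger's theorem and a separation argument. By (1), $g_m/m$ is such a sequence.

\bn
{\bf 3. Extreme functionals of the dual cone}

\sn
Call $E\in T_f^\vee$ {\it extreme} if $E=E_1+E_2$ with $E_1,E_2\in T_f^\vee$ implies $E_1\in\dR E$.

\mn
{\bf Proposition 4.} {\it If $L\in T_f^\vee$, $p\in\dR[x]$ and $L(p)<0$, then there is an extreme $E\in T_f^\vee$ with $E(p)<0$.}

\mn
{\bf Proof.} Choose numbers $c_\alpha>0$, $\alpha\in\dN_0^d$, such that $\sum_\alpha c_\alpha L(x^{2\alpha})\le 1$. Define
$$
w(F)=\sum\nolimits_\alpha c_\alpha F(x^{2\alpha})\in[0,\infty]\quad(F\in T_f^\vee),\qquad B=\{F\in T_f^\vee: w(F)\le 1\}.
$$
The function $w$ is additive and positively homogeneous, so $B$ is convex, and $L\in B$. From $F((1\pm x^\alpha)^2)\ge 0$ we obtain
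\begin{equation}
2|F(x^\alpha)|\le F(1)+F(x^{2\alpha})\le (c_0^{-1}+c_\alpha^{-1})\,w(F).
\end{equation}
In particular, $w(F)>0$ for $F\ne 0$.

Identify each functional $F$ with the point $(F(x^\alpha))_\alpha$ of the product space $\dR^{\dN_0^d}$. The set $B$ is closed, since it is defined by the inequalities $F(t)\ge 0$, $t\in T_f$, and by the bound $1$ on all finite partial sums of $w(F)$. By (2) each coordinate is bounded on $B$. Hence $B$ is compact by Tychonoff's theorem, and by the Krein--Milman theorem it is the closed convex hull of its extreme points. Since $F\mapsto F(p)$ is linear, continuous and negative at $L$, some extreme point $E$ of $B$ has $E(p)<0$.

We have $w(E)=1$, for otherwise $E$ would lie strictly between the points $0$ and $E/w(E)$ of $B$. Let $E=E_1+E_2$ with $E_1,E_2\in T_f^\vee$. We may assume that both are non-zero. Then $w(E_1)+w(E_2)=1$, so
$$
E=w(E_1)\,\frac{E_1}{w(E_1)}+w(E_2)\,\frac{E_2}{w(E_2)}
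$$
is a proper convex combination of points of $B$. Therefore $E_1=w(E_1)E$.\hfill$\Box$

\mn
To pass from positivity to measures we need Haviland's classical theorem ([H], [M, Theorem 3.1.2]).

\mn
{\bf Lemma 5.} {\it Let $X\subseteq\dR^d$ be closed. A linear functional $L$ on $\dR[x]$ is integration against a positive Borel measure on $X$ if and only if $L(p)\ge 0$ for all $p\in\dR[x]$ with $p\ge 0$ on $X$.}

\mn
{\bf Proof of Theorem 1.} Put $X=\dR^d$ in the case $(MP)$ and $X=K_f$ in the case $(SMP)$. If the conclusion fails, then by Lemma 5 there are $L\in T_f^\vee$ and $p\in\dR[x]$ with $p\ge 0$ on $X$ and $L(p)<0$. Proposition 4 gives an extreme $E\in T_f^\vee$ with $E(p)<0$. The Cauchy--Schwarz inequality $E(p)^2\le E(1)E(p^2)$ shows that $E(1)>0$.

Choose $\rho>0$ such that $|h_j|<\rho$ on $K_f$ for all $j$. By Proposition 3, both terms on the right of
$$
E=\tfrac12E\big((1+h_j/\rho)\,\cdot\big)+\tfrac12E\big((1-h_j/\rho)\,\cdot\big)
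$$
lie in $T_f^\vee$. As $E$ is extreme, there are $\lambda_1,\dots,\lambda_n\in\dR$ with
$$
E(h_j\,\cdot)=\lambda_jE,\qquad j=1,\dots,n.
$$
So $E$ vanishes on the ideal $I$ generated by the $h_j-\lambda_j$. Since $T_{f(\lambda)}\subseteq T_f+I$, it follows that $E\in T_{f(\lambda)}^\vee$.

The fibre $K_{f(\lambda)}$ is not empty. Otherwise Lemma 2, applied to $f(\lambda)$ and $b=-1$, would give $-1\in T_{f(\lambda)}$, contrary to $E(1)>0$. Thus $\lambda\in h(K_f)$, and by hypothesis $E$ is integration against a positive measure on $X$. But then $E(p)\ge 0$, a contradiction.\hfill$\Box$

\mn
{\it Remark.} The weights $c_\alpha$ are what allows us to leave the Archimedean setting. The usual base $\{F\in T_f^\vee:F(1)=1\}$ is not compact when $K_f$ is unbounded. The set $B$ is always compact, and because $w$ is additive, its non-zero extreme points are still extreme in the whole cone.

\bn
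{\bf 4. Applications}

\sn
The solution of the compact moment problem [S1] was not used above, and it follows at once.

\mn
{\bf Corollary 6.} {\it If $K_f$ is compact, then $f$ has property $(SMP)$.}

\mn
{\bf Proof.} Take $h=(x_1,\dots,x_d)$ and $\lambda\in K_f$. Any $L\in T_{f(\lambda)}^\vee$ vanishes on the products $(x_j-\lambda_j)q^2$, hence on the maximal ideal of $\lambda$, which they span. So $L$ is given by the point mass $L(1)\delta_\lambda$, and Theorem 1 applies.\hfill$\Box$

\mn
The method also gives the abstract fibre theorem of Marshall and Netzer ([M, Theorem 4.4.1], [N2, Theorem 2.6], [CMN, Theorem 2.8(2)]). Let $A$ be a commutative unital real algebra. A {\it quadratic module} is a set $Q\subseteq A$ with $1\in Q$, $Q+Q\subseteq Q$ and $q^2Q\subseteq Q$ for all $q\in A$. Its closure $\overline{Q}$ in the finest locally convex topology is the set of $p\in A$ with $L(p)\ge 0$ for all $L$ in the dual cone $Q^\vee$.

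\mn
{\bf Theorem 7.} {\it Let $A$ have countable dimension, let $Q\subseteq A$ be a quadratic module, and let $u\in A$ satisfy $1\pm u\in\overline{Q}$. Then}
$$
\overline{Q}=\bigcap_{-1\le\lambda\le 1}\overline{Q+(u-\lambda)A}.
$$

\sn
{\bf Proof.} We first check the conclusion of Proposition 3. Let $L\in Q^\vee$ and $b=1-u^2$. For $q\in A$ we have $L(q^2\,\cdot)\in Q^\vee$, hence $L(q^2(1\pm u))\ge 0$. The identity $2b=(1+u)^2(1-u)+(1-u)^2(1+u)$ now gives $L(bq^2)\ge 0$, and so $L(u^{2m})\le L(1)$ for all $m$. By Bernoulli's inequality the polynomial $s^{2m}-1+m(1-s^2)$ is non-negative on $\dR$, hence a sum of squares in $\dR[s]$. Therefore, for $t\in Q$ and $m\in\dN$,
$$
mL(bt)\ge L(t)-L(u^{2m}t)\ge-\tfrac12\big(L(u^{4m})+L(t^2)\big)\ge-\tfrac12\big(L(1)+L(t^2)\big).
$$
Thus $L(bt)\ge 0$, and $L((1\pm u)\,\cdot)\in Q^\vee$ follows as before.

Now let $p\notin\overline{Q}$. The proof of Proposition 4 applies to $Q^\vee$, with the monomials replaced by a basis of $A$ containing $1$. It gives an extreme $E\in Q^\vee$ with $E(p)<0$. As in the proof of Theorem 1, $E(1)>0$ and $E(u\,\cdot)=\lambda E$ for some $\lambda\in\dR$. From $(1\pm\lambda)E(1)=E(1\pm u)\ge 0$ we get $|\lambda|\le 1$. Since $E\ge 0$ on $Q+(u-\lambda)A$, the closure of this set does not contain $p$. The opposite inclusion is trivial.\hfill$\Box$

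\mn
{\it Remarks.} Any other interval reduces to $[-1,1]$ by an affine change of $u$. The earlier proofs produce, along the way, an integral decomposition of a given functional over the fibres. Ours does not, since one fibre on which $p$ is detected is all that Theorems 1 and 7 require.

\bn
{\bf References}

{\small
\begin{description}\setlength{\itemsep}{0pt}
\item[{[BLP]}] F.~F.~Bonsall, J.~Lindenstrauss, R.~R.~Phelps, Extreme positive operators on algebras of functions, Math. Scand. 18 (1966), 161--182.
\item[{[BSS]}] S.~Burgdorf, C.~Scheiderer, M.~Schweighofer, Pure states, nonnegative polynomials and sums of squares, Comment. Math. Helv. 87 (2012), 113--140.
\item[{[CMN]}] J.~Cimpri\v{c}, M.~Marshall, T.~Netzer, Closures of quadratic modules, arXiv:0904.1468.
\item[{[H]}] E.~K.~Haviland, On the momentum problem for distribution functions in more than one dimension II, Amer. J. Math. 58 (1936), 164--168.
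\item[{[M]}] M.~Marshall, Positive Polynomials and Sums of Squares, Amer. Math. Soc., 2008.
\item[{[Mo]}] N.~Monod, Eigenfunctionals for positive operators, arXiv:2512.10646.
\item[{[N1]}] T.~Netzer, An elementary proof of Schm\"udgen's theorem on the moment problem of closed semi-algebraic sets, Proc. Amer. Math. Soc. 136 (2008), 529--537.
\item[{[N2]}] T.~Netzer, Positive Polynomials, Sums of Squares and the Moment Problem, thesis, Universit\"at Konstanz, 2008.
\item[{[P]}] R.~R.~Phelps, Lectures on Choquet's Theorem, 2nd ed., Springer, 2001.
\item[{[S0]}] K.~Schm\"udgen, Unbounded Operator Algebras and Representation Theory, Birkh\"auser, 1990.
\item[{[S1]}] K.~Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, Math. Ann. 289 (1991), 203--206.
\item[{[S2]}] K.~Schm\"udgen, On the moment problem of closed semi-algebraic sets, J. Reine Angew. Math. 558 (2003), 225--234; arXiv:math/0203207.
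\item[{[S4]}] K.~Schm\"udgen, A general fibre theorem for moment problems and some applications, arXiv:1502.00825.
\item[{[Sg]}] G.~Stengle, A Nullstellensatz and a Positivstellensatz in semialgebraic geometry, Math. Ann. 207 (1974), 87--97.
\item[{[Sz]}] M.~Sch\"otz, Gelfand--Naimark theorems for ordered $\ast$-algebras, arXiv:1906.08752.
\end{description}
}

\end{document}
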